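\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Exact exponential growth of the resolvent for quadratic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\medskip\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: For accretive quadratic operators with trivial singular space, in any dimension, we compute the exponential growth rate of the semiclassical resolvent away from the spectrum. It is a Legendre transform determined by the complex times at which the Hamilton flow takes a real point to a real point. We also find the best exponent near the eigenvalues, when the fundamental matrix is diagonalizable and the frequencies are collinear or non-resonant.

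\tableofcontents

\section{Introduction and statement of results}

The $\eps$--pseudospectrum of an operator is the set where its resolvent has norm larger than $1/\eps$, together with the spectrum. For a non-normal operator it can reach far from the eigenvalues. The basic examples are the quadratic operators $P_h=q^w(x,hD_x)$, whose spectrum has been known since~\cite{Sj74}. Their resolvent is typically exponentially large as $h\to0$, and the problem treated here is to find the exponent
\begin{equation}\label{problem}
\lim_{h\to0}h\log\|(P_h-z)^{-1}\|.
\end{equation}

Lower bounds go back to Davies~\cite{Da}. Dencker, Sj\"ostrand and Zworski~\cite{DSZ} obtained lower bounds $e^{c/h}$ for analytic symbols under a Poisson bracket condition, and Pravda-Starov~\cite{PS} proved superpolynomial growth inside the numerical range of non-normal elliptic quadratic operators. Upper bounds $e^{C/h}$ are due to Hitrik, Sj\"ostrand and Viola~\cite{HSV} in the elliptic case. Viola~\cite{Vi} extended them to partially elliptic symbols and studied the growth of the spectral projections. For recent related work, see~\cite{Ma1},~\cite{PS2}. The constants $c$ and $C$ in these estimates do not match. In dimension one, precise resolvent asymptotics are available through the WKB method for ordinary differential equations~\cite{BM},~\cite{Sj19}. In higher dimensions, to our knowledge, neither the value nor the existence of the limit (\ref{problem}) was known in general.

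Our starting point is the idea by which Caliceti, Graffi, Hitrik and Sj\"ostrand~\cite{CGHS} decided when a $\mathcal{PT}$--symmetric quadratic operator is similar to a self-adjoint one. An FBI--Bargmann transform turns the operator into a linear holomorphic vector field on a weighted space of entire functions. The vector field acts on Taylor series in a way that does not involve the weight, and a similarity is obtained by replacing the weight. Here we keep the weight. The resolvent becomes a contour integral in complex time, and the weight determines both the best contour and a test function for which the resulting bound is attained.

\bigskip\noindent
Let $q$ be a complex-valued quadratic form on $\R^{2n}$. Its fundamental matrix is $F=\frac12H_q$, where $H_q=q'_\xi\cdot\partial_x-q'_x\cdot\partial_\xi$ is viewed as a linear map. We assume throughout that
\begin{equation}\label{hyp}
\Re q\ge0,\qquad \R^{2n}\cap\bigcap_{j=0}^{2n-1}\operatorname{Ker}\big(\Re F\,(\Im F)^j\big)=\{0\}.
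\end{equation}
The intersection is the singular space of~\cite{HP}. Condition (\ref{hyp}) holds when $\Re q$ is positive definite, and also for Kramers--Fokker--Planck operators with non-degenerate quadratic potentials. We equip $P_h=q^w(x,hD_x)$ with its maximal domain in $L^2(\R^n)$. A dilation shows that $P_h$ is unitarily equivalent to $hQ$, where $Q=P_1$.

By~\cite{Sj74},~\cite{HP}, the eigenvalues of $F$ can be written as $\pm i\mu_j/2$, with $\Re\mu_j>0$ for $1\le j\le n$, and
$$
\Spec(P_h)=\Big\{h\sum_{j=1}^n\mu_j\big(\alpha_j+\tfrac12\big);\ \alpha\in\N^n\Big\},\qquad \N=\{0,1,\dots\}.
$$
As $h\to0$, the eigenvalues therefore fill out the cone
$$
\Gamma=\Big\{\sum_{j=1}^n\beta_j\mu_j;\ \beta_j\ge0\Big\}.
$$
The set $\{\Re z>0\}\setminus\Gamma$ consists of two open sectors, $D_+$ above $\Gamma$ and $D_-$ below it.

The flow $\exp(-itH_q)=e^{-2itF}$ takes some non-zero real point to a real point exactly when the entrywise imaginary part of this matrix is singular. For $b\in\R$ we put
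\begin{equation}\label{deff}
f(b)=\max\big\{s\in\R;\ \det\Im e^{-2i(s+ib)F}=0\big\}.
\end{equation}
It is shown in Section 2 that $f$ is well defined and continuous, with $f(0)=0$. We then set
\begin{equation}\label{defS}
S(z)=\max_{\pm b\ge0}\big(f(b)\Re z-b\Im z\big),\qquad z\in D_\pm.
\end{equation}
Thus $S$ is convex and positively homogeneous of degree one in each sector. The following is our main result.

\begin{theo}\label{th1}
Assume {\rm(\ref{hyp})}, and let $z\in D_+\cup D_-$. Then the limit {\rm(\ref{problem})} exists and equals $S(z)$. We have $S(z)>0$ if and only if $z$ is an interior point of $q(\R^{2n})$, and in that case there is $C>0$ such that, for all small $h$,
\begin{equation}\label{twosided}
C^{-1}h^{-1/2}e^{S(z)/h}\le\|(P_h-z)^{-1}\|\le Ch^{-1}e^{S(z)/h}.
\end{equation}
If moreover $S$ is twice differentiable at $z$, which is true for almost every value of $\arg z$, then
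\begin{equation}\label{sharp}
\|(P_h-z)^{-1}\|\asymp h^{-1/2}e^{S(z)/h}.
\end{equation}
\end{theo}

In $\Gamma$ the resolvent has poles, and we compare it with the resolvent of a normal operator. Let
$$
K_h(z,\eps)=\sup\big\{\dist(z',\Spec P_h)\,\|(P_h-z')^{-1}\|;\ |z'-z|<\eps,\ z'\notin\Spec P_h\big\}.
$$
We say that $P_h$ has {\it exponent} $E(z)$ at $z$ if
$$
\lim_{\eps\to0}\liminf_{h\to0}h\log K_h(z,\eps)=\lim_{\eps\to0}\limsup_{h\to0}h\log K_h(z,\eps)=E(z).
$$
In other words, $E(z)$ is the best constant in an estimate $\|(P_h-z')^{-1}\|\le e^{(E+o(1))/h}/\dist(z',\Spec P_h)$ near $z$.

When $F$ is diagonalizable, the normal form recalled in Proposition~\ref{nf} provides a positive definite real quadratic form $\Phi$ on $\C^n$, in coordinates where the vector field is $\sum\mu_jx_j\partial_{x_j}$. Let
$$
\Phi^*(y)=\max_{x\in\C^n}\big(\Re(x\cdot y)-\Phi(x)\big).
$$
For $x,y\in\C^n$ and $z,t\in\C$, put
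$$
W(t)=\Re\Big(tz+\sum_jx_jy_je^{-t\mu_j}\Big),\qquad
\widehat W(t)=\Re(tz)+\sum_j\big|x_jy_je^{-t\mu_j}\big|,
$$
and
\begin{equation}\label{defm}
m(x,y;z)=\inf_\gamma\ \max\Big\{\max_{\gamma}W,\ \widehat W(\gamma(1))\Big\}.
\end{equation}
The infimum is over all polygonal paths $\gamma:[0,1]\to\C$ with $\gamma(0)=0$.

\begin{theo}\label{th2}
Assume {\rm(\ref{hyp})}, and let $F$ be diagonalizable.
\begin{enumerate}
\item[{\rm(i)}] If $\Gamma$ is a half-line, then at every $z\in\Gamma\setminus\{0\}$ the exponent exists, is finite, and is given by
$$
E(z)=\sup_{b\in\R}\big(f(b)\Re z-b\Im z\big).
$$
\item[{\rm(ii)}] If $\mu_1,\dots,\mu_n$ are linearly independent over $\mathbf Q$, then at every $z\in\C$ the exponent exists, is finite, and is given by
\begin{equation}\label{defE}
E(z)=\sup_{x,y\in\C^n}\big(m(x,y;z)-\Phi(x)-\Phi^*(y)\big).
\end{equation}
\end{enumerate}
\end{theo}

\noindent{\bf Remarks}.
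\begin{enumerate}
\item The exponent $S(z)$ is a tunneling action. If $S(z)>0$ and $t_*=f(b)+ib$ realizes the maximum in (\ref{defS}), the proof gives two real points of $q^{-1}(z)$ related by $\exp(-it_*H_q)$. Along the flow, $\xi\cdot\dot x=q+\frac12(x\cdot\xi)\dot{}\,$. Hence $S(z)=\Re(t_*z)$ is the modulus of the imaginary part of $\int\xi\cdot dx$ between these points.

\item Theorem~\ref{th1} gives the limit shape of the pseudospectra of $Q$ outside $\Gamma$. For $z\in D_\pm$ and small $\eps$, the point $z\log(1/\eps)$ is in the $\eps$--pseudospectrum if $S(z)>1$, and outside it if $S(z)<1$.

\item For $q=e^{-i\theta}\xi^2+e^{i\theta}x^2$ with $|\theta|<\pi/2$, formula (\ref{deff}) gives $\sinh 2f(b)=|\tan\theta\sin2b|$. Then $E(z)=\frac z4\log\frac{1+|\sin\theta|}{1-|\sin\theta|}$ for $z>0$. This agrees with the growth of the spectral projections found in~\cite{DK}.

\item Theorem~\ref{th1} needs no assumption on Jordan blocks or resonances. Theorem~\ref{th2} covers a generic $q$, and every diagonalizable $F$ when $n\le2$. Inside $\Gamma$, we do not treat Jordan blocks or resonant non-collinear frequencies, and our lower bound there concerns the local supremum $K_h$ rather than individual points.
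\end{enumerate}

Section 2 recalls the normal form and expresses $f$ in terms of the weight. Theorem~\ref{th1} is proved in Section 3, where we also show how $S$ detects the Jordan blocks that obstruct similarity in~\cite{CGHS}. Theorem~\ref{th2} is proved in Section 4. Section 5 computes $S$ for the Kramers--Fokker--Planck operator. Appendix A contains a converse to the steepest descent estimate, which is used in Section 4.

\section{Normal form and the flow in complex time}

For a positive definite real quadratic form $\Phi$ on $\C^n$, let $H_\Phi$ be the space of entire functions in $L^2(\C^n;e^{-2\Phi}L(dx))$, where $L(dx)$ is Lebesgue measure. Let
$$
\Lambda_\Phi=\{\rho(x);\ x\in\C^n\},\qquad \rho(x)=\Big(x,\frac2i\partial_x\Phi(x)\Big).
$$
Such a form is strictly plurisubharmonic. We use the following known result. It is proved in~\cite[Proposition 2.1]{HSV} and~\cite[Proposition 3.1]{CGHS} when $\Re q$ is positive definite, and in~\cite[Section 2]{Vi} under (\ref{hyp}); see also~\cite{AV},~\cite{Ma2}.

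\begin{prop}\label{nf}
There exist a positive definite real quadratic form $\Phi$, a matrix $M$ in Jordan form with eigenvalues $\mu_1,\dots,\mu_n$, and a unitary metaplectic FBI--Bargmann transform $T:L^2(\R^n)\to H_\Phi$, with the following properties. The complex linear canonical transformation $\kappa_T$ associated with $T$ satisfies
$$
\kappa_T(\R^{2n})=\Lambda_\Phi,\qquad \widetilde q(x,\xi):=q\circ\kappa_T^{-1}(x,\xi)=iMx\cdot\xi,
$$
and, with maximal domains,
$$
TQT^{-1}=Mx\cdot\partial_x+\tfrac12\tr M.
$$
\end{prop}

From now on we identify $Q$ with this operator on $H_\Phi$. The values of $q$ on $\R^{2n}$ are the numbers $\widetilde q(\rho(x))=2Mx\cdot\partial_x\Phi(x)$. For $t\in\C$ near $0$ we have
\begin{equation}\label{deriv}
\Phi(e^{-tM}x)=\Phi(x)-\Re\big(t\,\widetilde q(\rho(x))\big)+\mathcal O(|t|^2|x|^2).
\end{equation}

\begin{prop}\label{pf}
The function $f$ in {\rm(\ref{deff})} is well defined and continuous, and $f(0)=0$. For $t=s+ib$, the form $\Phi(x)-\Phi(e^{-tM}x)$ is positive definite if and only if $s>f(b)$. It is positive semidefinite if and only if $s\ge f(b)$.
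\end{prop}

\begin{proof}
After conjugation by $\kappa_T$, the map $e^{-2itF}$ becomes $(x,\xi)\mapsto(e^{tM}x,e^{-tM^t}\xi)$. It sends $\Lambda_\Phi$ onto $\Lambda_{\Phi\circ e^{-tM}}$. These two spaces have a non-zero common point exactly when $\Phi-\Phi\circ e^{-tM}$ is degenerate. Degeneracy of this form is therefore equivalent to $\det\Im e^{-2itF}=0$.

Fix $b$ and $x\ne0$. By (\ref{deriv}) and $\Re q\ge0$, the function $s\mapsto\Phi(e^{-(s+ib)M}x)$ is non-increasing. It is also real analytic, and tends to $0$ at $+\infty$ and to $+\infty$ at $-\infty$. Hence it is strictly decreasing. Since $\|e^{-(s+ib)M}\|\to0$ as $s\to+\infty$, the set of $s$ for which the form is positive semidefinite is a half-line $[s_0,\infty)$, and the form is definite for $s>s_0$. Definiteness is an open condition, so the form is degenerate at $s_0$. Thus $s_0=f(b)$, and in particular $f(0)=0$. Finally, $\{s>f(b)\}$ is open and $\{s\ge f(b)\}$ is closed, so $f$ is continuous.
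\end{proof}

We write $\Omega=\{s+ib;\ s>f(b)\}$. On entire functions, the evolution generated by $Q$ is defined for all complex times by
$$
U(t)u(x)=e^{-t\tr M/2}u(e^{-tM}x),\qquad \partial_tU(t)u=-QU(t)u.
$$
Aleman and Viola~\cite{AV} characterized the boundedness of $U(t)$ on $H_\Phi$ by the inequality $\Phi\circ e^{-tM}\le\Phi$. We only need the easy direction. For $t\in\overline\Omega$, a change of variables gives
\begin{equation}\label{U1}
\|U(t)\|\le e^{\Re(t\tr M)/2}.
\end{equation}
Being locally bounded and pointwise holomorphic, $U(t)$ is a holomorphic operator-valued function in $\Omega$.

We finish with some facts about the exponentials $e_y(x)=e^{x\cdot y}$. The map $a\mapsto y=2\partial_x\Phi(a)$ is a real linear bijection of $\C^n$, and
\begin{equation}\label{polar}
\Re(x\cdot y)=\Phi(x)+\Phi(a)-\Phi(x-a),\qquad \Phi^*(y)=\Phi(a).
\end{equation}
It follows that $V_au(x)=e^{x\cdot y-\Phi(a)}u(x-a)$ defines a unitary operator on $H_\Phi$. Applying $V_a$ to the constant function $1$, and using that evaluation at $0$ is bounded, we get
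\begin{equation}\label{point}
\|e_y\|=\|1\|\,e^{\Phi^*(y)},\qquad |u(x)|\le Ce^{\Phi(x)}\|u\|.
\end{equation}
The second estimate shows that
\begin{equation}\label{U2}
\|U(t)\|\le Ce^{-\Re(t\tr M)/2}\quad\text{whenever}\quad \Phi\circ e^{-tM}\le\Phi/2.
\end{equation}
Up to unimodular constants, the operators $T^{-1}V_aT$ are the phase space translations on $L^2(\R^n)$. Moyal's identity~\cite[Chapter 1]{Fo} therefore gives $\int|(u,V_a1)|^2L(da)=C\|u\|^2$. Summing over an orthonormal basis, we find that the Hilbert--Schmidt norm of a bounded operator $B$ on $H_\Phi$ satisfies
\begin{equation}\label{HS}
\|B\|_{\rm HS}^2=C\iint|(Be_y)(x)|^2e^{-2\Phi(x)-2\Phi^*(y)}L(dx)L(dy).
\end{equation}

\section{The resolvent as a contour integral and proof of Theorem~\ref{th1}}

Put $\lambda=1/h$ and $R(w)=(Q-w)^{-1}$, so that
$$
\|(P_h-z)^{-1}\|=\lambda\|R(\lambda z)\|.
$$
We treat $z\in D_+$ and put $\tau=i\bar z$. For $D_-$ one takes $\tau=-i\bar z$ and replaces the upper half-plane of times by the lower one. We have
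\begin{equation}\label{tau}
\Re(\tau z)=0,\qquad \Im\tau=\Re z>0,\qquad \Re(\tau\mu_j)>0,\quad 1\le j\le n.
\end{equation}

For small $\eta>0$ we still have $\Re((\tau-\eta)\mu_j)>0$, so $r(\tau-\eta)\in\Omega$ for large $r$. With $b=r\Re z$, this says that $f(b)\Re z-b\Im z<-\eta b$ for large $b$. The maximum in (\ref{defS}) is therefore attained, and $S(z)\ge0$. The finite convex function $S$ is continuous in $D_+$. Directly from the definition, for $\Im t\ge0$,
\begin{equation}\label{support}
t\notin\Omega\ \Longrightarrow\ \Re(tz)\le S(z),\qquad\quad \Re(tz)\ge S(z)\ \Longrightarrow\ t\in\overline\Omega.
\end{equation}

Let $t_0=S(z)/\Re z$, and let $\gamma$ be the segment $[0,t_0]$ followed by the half-line $t_0+r\tau$, $r\ge0$. On the half-line we have $\Re(tz)=S(z)$, so $\gamma\subset\overline\Omega$. Estimating resolvents by integrating a semigroup on a weighted holomorphic space is an established method; see~\cite{Sj10}. The point here is that this particular contour is optimal.

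\begin{prop}\label{upper}
For all $\lambda>0$,
\begin{equation}\label{contour}
R(\lambda z)=\int_\gamma e^{\lambda zt}U(t)\,dt,\qquad \|R(\lambda z)\|\le Ce^{\lambda S(z)}.
\end{equation}
The constant $C$ is locally uniform in $z\in D_+$.
\end{prop}

\begin{proof}
By (\ref{U1}), (\ref{U2}) and (\ref{tau}), we have $\|U(t_0+r\tau)\|\le Ce^{-r/C}$, locally uniformly in $z$. Also $|e^{\lambda zt}|\le e^{\lambda S(z)}$ on $\gamma$. For $u\in H_\Phi$, the function $v=\int_\gamma e^{\lambda zt}U(t)u\,dt$ therefore belongs to $H_\Phi$, with $\|v\|\le Ce^{\lambda S(z)}\|u\|$. The integral converges locally uniformly on $\C^n$, and
$$
(Q-\lambda z)v=-\int_\gamma\partial_t\big(e^{\lambda zt}U(t)u\big)\,dt=u.
$$
Thus $v$ lies in the maximal domain. Since $\lambda z\notin\Spec(Q)$, we have $v=R(\lambda z)u$.
\end{proof}

Suppose now that $S(z)>0$. Let $b_*$ be a maximizer in (\ref{defS}), and put $t_*=f(b_*)+ib_*$. Then $b_*>0$, so $t_*=t_0+r_*\tau$ with $r_*>0$. The next result says that the tangency of $\gamma$ and $\partial\Omega$ at $t_*$ selects real points of energy $z$.

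\begin{prop}\label{energy}
There is $x_0\ne0$ such that $x_1=e^{-t_*M}x_0$ satisfies
$$
\Phi(x_1)=\Phi(x_0),\qquad \widetilde q(\rho(x_1))=z.
$$
\end{prop}

\begin{proof}
By Proposition~\ref{pf}, the semidefinite form $\Phi-\Phi\circ e^{-t_*M}$ has some $x_0\ne0$ in its radical. Put
$$
\psi(t)=\Phi(e^{-tM}x_0)-\Phi(x_0),\qquad \zeta=\widetilde q(\rho(x_1)).
$$
By (\ref{support}), we have $\psi(t)\le0$ when $t$ is near $t_*$ and $\Re((t-t_*)z)\ge0$. By (\ref{deriv}),
$$
\psi(t)=-\Re\big((t-t_*)\zeta\big)+\mathcal O(|t-t_*|^2).
$$
Hence $\zeta=cz$ with $c\ge0$.

If $c=0$, the Hessian of $\psi$ at $t_*$ is non-positive on a half-plane, and so everywhere. But $\Delta\psi(t_*)>0$, because $\Phi$ is strictly plurisubharmonic and $Mx_1\ne0$. Thus $c>0$, and we replace $x_0$ by $c^{-1/2}x_0$.
\end{proof}

Since $x_0$ lies in the radical, the flow $\exp(-it_*H_{\widetilde q})$ sends $\rho(x_1)$ to $\rho(x_0)$. This is the trajectory mentioned in Remark 1.

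\begin{prop}\label{lower}
If $S(z)>0$, then $\|R(\lambda z)\|\ge C^{-1}\lambda^{-1/2}e^{\lambda S(z)}$ for large $\lambda$.
\end{prop}

\begin{proof}
Let $y=2\partial_x\Phi(x_1)$ and $u=e_{\sqrt\lambda y}$. By (\ref{polar}) and (\ref{point}), $\|u\|=\|1\|e^{\lambda\Phi(x_0)}$. Formula (\ref{contour}) gives
\begin{equation}\label{test}
(R(\lambda z)u)(\sqrt\lambda x_0)=\int_\gamma e^{\lambda\phi(t)}e^{-t\tr M/2}\,dt,\qquad \phi(t)=tz+e^{-tM}x_0\cdot y.
\end{equation}
The point $t_*$ is critical, since
$$
\phi'(t_*)=z-Mx_1\cdot y=z-\widetilde q(\rho(x_1))=0.
$$
By (\ref{polar}), we have $\Re\phi(t_*)=S(z)+2\Phi(x_0)$, and
\begin{equation}\label{phase}
\Re\phi(t)-\Re\phi(t_*)=\big(\Re(tz)-S(z)\big)+\psi(t)-\Phi(e^{-tM}x_0-x_1).
\end{equation}

All three terms on the right are non-positive on $\gamma$. The first is negative on $[0,t_0)$. On the half-line, the third vanishes only at $t_*$: by (\ref{tau}), $1$ is not an eigenvalue of $e^{-r\tau M}$ for real $r\ne0$. The third term tends to $-\Phi(x_1)<0$ at infinity. Near $t_*$ it is at most $-|t-t_*|^2/C$, because $Mx_1\ne0$.

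It follows that $\Re(\tau^2\phi''(t_*))<0$, and that outside any neighborhood of $t_*$ the left side of (\ref{phase}) is bounded above on $\gamma$ by a negative constant. The amplitude in (\ref{test}) is integrable on $\gamma$ and does not vanish. Laplace's method therefore gives, with some $c>0$,
$$
\big|(R(\lambda z)u)(\sqrt\lambda x_0)\big|=(c+o(1))\,\lambda^{-1/2}e^{\lambda(S(z)+2\Phi(x_0))}.
$$
By (\ref{point}), the left side is at most $Ce^{2\lambda\Phi(x_0)}\|R(\lambda z)\|$.
\end{proof}

Propositions~\ref{upper} and~\ref{lower} prove (\ref{twosided}) when $S(z)>0$. When $S(z)=0$, the limit (\ref{problem}) is zero, by Proposition~\ref{upper} and the bound $\|(P_h-z)^{-1}\|\ge1/\dist(z,\Spec P_h)$.

We next identify the set where $S>0$. It is open, and by Proposition~\ref{energy} it is contained in $q(\R^{2n})$. Conversely, let $z$ be an interior point of $q(\R^{2n})$. Then $\Re(\tau\widetilde q(\rho(x)))<0$ for some $x$, and this remains true when $\tau$ is replaced by $\tau+\eta$ with $\eta>0$ small. By (\ref{deriv}), $t=r(\tau+\eta)\notin\Omega$ for small $r>0$. Now (\ref{support}) gives $S(z)\ge r\eta\Re z>0$.

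\medskip
It remains to prove (\ref{sharp}). Twice differentiability is meant in the sense of a second order Taylor expansion. It holds for almost every $\arg z$, by convexity and homogeneity. Assume that it holds at $z$ and that $S(z)>0$. Since $\Re(t_*z')\le S(z')$, with equality at $z'=z$, we have
$$
S(z')\le\Re(t_*z')+C|z'-z|^2\quad\text{for $z'$ near $z$}.
$$
Let $t'\notin\Omega$ with $\Im t'\ge0$. We apply $\Re(t'z')\le S(z')$ at
$$
z'=z+\eta\,\frac{\overline{t'-t_*}}{\max(1,|t'-t_*|)},
$$
with a small fixed $\eta>0$, and obtain
$$
\Re(t'z)\le S(z)-\tfrac\eta2\min(1,|t'-t_*|^2).
$$
For $t=t_0+\lambda^{-1}+r\tau$ with $r\ge0$, it follows that
$$
|z|\,|t-t'|\ge\lambda^{-1}\Re z+\tfrac\eta2\min(1,|t'-t_*|^2).
$$
Points $t'\notin\Omega$ with $\Im t'<0$ stay at a fixed positive distance from $t$, because $t_0\in\Omega$ and $\Im\tau>0$. By the triangle inequality, for large $\lambda$,
$$
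\dist(t,\partial\Omega)\ge C^{-1}\big(\lambda^{-1}+\min(1,|r-r_*|^2)\big).
$$
The Cauchy inequalities, with (\ref{U1}) and (\ref{U2}), now give
$$
\|U'(t)\|\le\frac{Ce^{-r/C}}{\lambda^{-1}+\min(1,|r-r_*|^2)}.
$$

Formula (\ref{contour}) remains valid, with the same proof, when $t_0$ is replaced by $t_0+\lambda^{-1}$. The segment contributes $\mathcal O(\lambda^{-1}e^{\lambda S(z)})$. On the half-line we integrate by parts once. This yields
$$
\|R(\lambda z)\|\le\frac{Ce^{\lambda S(z)}}{\lambda}\left(1+\int_0^\infty\frac{e^{-r/C}\,dr}{\lambda^{-1}+\min(1,|r-r_*|^2)}\right)\le C\lambda^{-1/2}e^{\lambda S(z)},
$$
and Theorem~\ref{th1} is proved.

\bigskip
When the spectrum is real, the behavior of $S$ near the real axis detects the Jordan blocks.

\begin{prop}\label{jordan}
Assume that all $\mu_j$ are real. Let $\nu$ be the largest value of $(k-1)/\mu$ over the Jordan blocks of $M$, where $k$ is the size of the block and $\mu$ its eigenvalue. Then
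$$
S(e^{i\theta})=\nu\log(1/|\theta|)+\mathcal O(1),\qquad \theta\to0.
$$
\end{prop}

\begin{proof}
Uniformly in $t=s+ib$, we have $\|e^{-tM}\|\asymp\max e^{-s\mu}(1+|t|)^{k-1}$, the maximum being over the blocks. When $s=f(b)$, the map $e^{-tM}$ has operator norm one for the norm $\Phi^{1/2}$. Hence $s=\nu\log(1+|t|)+\mathcal O(1)$, and so $f(b)=\nu\log(1+|b|)+\mathcal O(1)$. It remains to insert this in (\ref{defS}).
\end{proof}

By the main theorem of~\cite{CGHS}, a $\mathcal{PT}$--symmetric operator $Q$ with $\Re q$ positive definite and real spectrum is similar to a self-adjoint one, in the sense of that paper, if and only if $\nu=0$. Proposition~\ref{jordan} shows that this happens exactly when $S(z)/|z|$ remains bounded near the positive axis.

\section{The spectral cone and proof of Theorem~\ref{th2}}

In this section $M$ is diagonal. We begin with the lower bound in (i). If $z'\in D_\pm$ and $|z'-z|<\eps$, Theorem~\ref{th1} gives
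$$
\liminf_{h\to0}h\log K_h(z,\eps)\ge S(z')\ge f(b)\Re z'-b\Im z',\qquad \pm b\ge0.
$$
Letting $z'\to z$ from either side of $\Gamma$, we obtain the required bound.

A translation of the spectral parameter by $\mathcal O(h)$ does not affect the exponent. For the rest of the section we therefore drop the constant $\frac12\tr M$ from $Q$, and the corresponding factor from $U(t)$. The eigenvalues of $Q$ are then $\mu\cdot\alpha$, $\alpha\in\N^n$, and $\mathcal O(\lambda^n)$ of them have modulus $\mathcal O(\lambda)$. With
$$
d=\dist(\lambda z',\Spec Q)=\mathcal O(\lambda),
$$
the quantity $K_h(z,\eps)$ is the supremum of $d\,\|R(\lambda z')\|$ over $|z'-z|<\eps$. Integrating the derivative of $e^{\lambda z't}U(t)R(\lambda z')u$, we get
\begin{equation}\label{split}
R(\lambda z')=\int_0^{t_1}e^{\lambda z't}U(t)\,dt+e^{\lambda z't_1}U(t_1)R(\lambda z'),\qquad t_1>0.
\end{equation}

\medskip\noindent{\it The upper bound in} (i). Let $S_0$ be the supremum in the statement. All $\mu_j$ are positive multiples of $z$, so $\|e^{-tM}\|$ is small when $\Re(tz)$ is large. Hence $S_0<\infty$.

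Take $t_1>t_2>S_0/\Re z$. The line $t_2+i\bar z\,\R$ lies in $\Omega$, and $\|U(t)\|$ is bounded on it by (\ref{U1}). For an eigenvalue $w$, let $\Pi_wu$ be the sum of the terms of the Taylor series of $u$ for which $\mu\cdot\alpha=w$. At each point, $\Pi_wu$ is the mean value of $e^{tw}U(t)u$ along this line. Therefore $\|\Pi_w\|\le Ce^{t_2\Re w}$, and
$$
\|U(t_1)R(\lambda z')\|=\Big\|\sum_w\frac{e^{-t_1w}}{w-\lambda z'}\,\Pi_w\Big\|\le\frac Cd.
$$
By (\ref{split}), $d\,\|R(\lambda z')\|\le C\lambda e^{\lambda t_1\Re z'}$ for $z'$ near $z$. Letting $t_1\Re z$ decrease to $S_0$ proves (i).

\medskip
We turn to (ii), and denote the right side of (\ref{defE}) by $E_0$. Taking $x=y=0$ shows that $E_0\ge0$. Put $X=(x_1y_1,\dots,x_ny_n)$. Comparing Taylor coefficients, we find
\begin{equation}\label{H}
H(x,y;z'):=\big(R(\lambda z')e_{\sqrt\lambda y}\big)(\sqrt\lambda x)=\sum_{\alpha\in\N^n}\frac{(\lambda X)^\alpha}{\alpha!\,(\mu\cdot\alpha-\lambda z')}.
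\end{equation}
Let $\phi(t;z')=tz'+e^{-tM}x\cdot y$, so that $W=\Re\phi(\cdot\,;z)$. Term by term, for every $t_1\in\C$,
$$
H(x,y;z')=\int_0^{t_1}e^{\lambda\phi(t;z')}dt+e^{\lambda t_1z'}H(e^{-t_1M}x,y;z').
$$
Estimating the last series by absolute values gives
\begin{equation}\label{Hsplit}
\Big|H(x,y;z')-\int_0^{t_1}e^{\lambda\phi(t;z')}dt\Big|\le d^{-1}e^{\lambda\widehat W(t_1;z')}.
\end{equation}
Here $\widehat W(\cdot\,;z')$ is the function $\widehat W$ with $z$ replaced by $z'$.

\medskip\noindent{\it The upper bound in} (ii). Fix $\delta>0$ and use (\ref{split}) with $t_1=\delta$. The integral has norm $\mathcal O(e^{\lambda\delta|z'|})$. By (\ref{HS}), the operator $B=U(\delta)R(\lambda z')$ satisfies
\begin{equation}\label{BHS}
\|B\|^2\le C\lambda^{2n}\iint|H(e^{-\delta M}x,y;z')|^2e^{-2\lambda(\Phi(x)+\Phi^*(y))}L(dx)L(dy).
\end{equation}

There is $\theta<1$ such that $\Phi(e^{-tM}x)\le\theta^2\Phi(x)$ for all real $t\ge\delta$. For such $t$,
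$$
\Re(e^{-tM}x\cdot y)\le\theta\big(\theta^{-2}\Phi(e^{-tM}x)+\Phi^*(y)\big)\le\theta\big(\Phi(x)+\Phi^*(y)\big).
$$
For large real $t$, the sum $\sum|x_jy_je^{-t\mu_j}|$ obeys the same bound. Using (\ref{Hsplit}) with a large fixed real $t_1$, we obtain, for all $x,y$ and $|z'-z|\le1$,
$$
d\,|H(e^{-\delta M}x,y;z')|\le Ce^{C\lambda}e^{\lambda\theta(\Phi(x)+\Phi^*(y))}.
$$
This has two consequences. First, $K_h(z,1)\le Ce^{C/h}$. Together with the lower bound proved below, this shows that $E_0<\infty$. Second, the exterior of a sufficiently large fixed ball contributes only $\mathcal O(d^{-2})$ to (\ref{BHS}).

For each $(x,y)$ in a compact set, choose a path in (\ref{defm}) whose value is less than $E_0+\delta/2+\Phi(x)+\Phi^*(y)$. With $\delta$ in place of $\delta/2$, the same path works in a neighborhood of $(x,y,z)$. We integrate along it in (\ref{Hsplit}). By a finite covering, there is $\eps>0$ such that
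$$
d\,|H(x,y;z')|\le C\lambda\,e^{\lambda(E_0+\delta+\Phi(x)+\Phi^*(y))}
$$
on the compact set, for $|z'-z|<\eps$. Since $\Phi(e^{-\delta M}x)\le\Phi(x)$, it follows that $d\,\|B\|\le C\lambda^{n+1}e^{\lambda(E_0+\delta)}$. Hence
$$
\limsup_{h\to0}h\log K_h(z,\eps)\le E_0+\delta(1+|z|+\eps),
$$
and $\delta$ is arbitrary.

\medskip\noindent{\it The lower bound in} (ii). Suppose that $K_h(z,\eps)\le e^{r/h}$ along a sequence $h\to0$. Necessarily $r\ge0$, as $K_h\ge1$. Fix $x,y$ and put $c=r+\Phi(x)+\Phi^*(y)$. We must show that $m(x,y;z)\le c$. By (\ref{point}), along the sequence,
\begin{equation}\label{Hsmall}
d\,|H(x,y;z')|\le Ce^{\lambda c},\qquad |z'-z|<\eps.
\end{equation}

We first prove that
\begin{equation}\label{infW}
\inf_{t\in\C}\widehat W(t)\le c.
\end{equation}
We may assume that the infimum is finite. The numbers $\mu\cdot\alpha$ are distinct, so letting $\lambda z'\to\mu\cdot\alpha$ in (\ref{H}) and (\ref{Hsmall}) gives
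\begin{equation}\label{res}
\frac{|(\lambda X)^\alpha|}{\alpha!}\le Ce^{\lambda c}\quad\text{if}\quad|\lambda^{-1}\mu\cdot\alpha-z|<\eps.
\end{equation}
For $\eta>0$, let $t_\eta$ minimize $\widehat W(t)+\eta|t|^2$, and put $\beta_j=|X_je^{-t_\eta\mu_j}|$. The critical point equation reads
$$
\mu\cdot\beta=z+2\eta\overline{t_\eta}.
$$
Since $\eta|t_\eta|^2\le\widehat W(0)-\inf\widehat W$, we can fix $\eta$ so small that $|\mu\cdot\beta-z|<\eps$. Take $\alpha_j=\lfloor\lambda\beta_j\rfloor$ in (\ref{res}). By Stirling's formula,
$$
c\ge\sum_j\beta_j\big(1+\Re(t_\eta\mu_j)\big)=\widehat W(t_\eta)+2\eta|t_\eta|^2,
$$
which proves (\ref{infW}).

Now let $c_1>c$, and choose $t_1$ with $\widehat W(t_1)<c_1$. Choose $\eps_1<\eps$ such that $\widehat W(t_1;z')<c_1$ for $|z'-z|\le\eps_1$. By (\ref{Hsplit}) and (\ref{Hsmall}), the entire function
$$
I(z')=\int_0^{t_1}e^{\lambda\phi(t;z')}\,dt
$$
satisfies $d\,|I(z')|\le Ce^{\lambda c_1}$ in that disc. Only $\mathcal O(\lambda^n)$ eigenvalues are involved. For large $\lambda$ there is therefore a circle $|z'-z|=\varrho$, with $\eps_1/2<\varrho<\eps_1$, on which $d\ge\lambda^{-n}$. The Cauchy inequalities on this circle give
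$$
\Big|\int_0^{t_1}t^ke^{\lambda\phi(t;z)}dt\Big|=\lambda^{-k}|I^{(k)}(z)|\le\frac{k!}{(\lambda\varrho)^k}\,C\lambda^ne^{\lambda c_1}\le C\lambda^ne^{\lambda c_1}
$$
for $0\le k\le\eps_1\lambda/2$. At the endpoints we have $W(0)=\Re(x\cdot y)\le c$ and $W(t_1)\le\widehat W(t_1)<c_1$.

Proposition~\ref{conv} in the appendix now shows that, for every $c_2>c_1$, some polygonal path from $0$ to $t_1$ lies in $\{W<c_2\}$. Thus $m(x,y;z)\le c_2$. Letting $c_1$ and $c_2$ decrease to $c$ completes the proof of Theorem~\ref{th2}.

\section{Example: the Kramers--Fokker--Planck operator}

Let $a>0$, and consider on $L^2(\R^2_{x,v})$ the operator
\begin{equation}\label{KFP}
P_h=-h^2\partial_v^2+\frac{v^2}4+ah\,(v\partial_x-x\partial_v).
\end{equation}
Its symbol $q=\eta^2+v^2/4+ia(v\xi-x\eta)$ satisfies (\ref{hyp}), and $q(\R^4)$ contains the open right half-plane. Theorem~\ref{th1} thus gives exponential growth throughout $D_+\cup D_-$. Put $\omega=(1/4-a^2)^{1/2}$, which is real or purely imaginary. The frequencies are $\frac12\pm\omega$. At $\omega=0$, the formulas below are understood as limits.

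\begin{prop}
For the operator {\rm(\ref{KFP})}, $f(b)$ is the unique solution $s\ge0$ of
\begin{equation}\label{curve}
4\sinh^2\frac s2-\frac{\sinh^2\omega s}{\omega^2}=4a^2\,\frac{\sin^2\omega b}{\omega^2}.
\end{equation}
For every $a>0$,
\begin{equation}\label{parabola}
S(z)=\Big(\frac{\sqrt3}2+o(1)\Big)\frac{(\Re z)^2}{|\Im z|},\qquad \arg z\to\pm\frac\pi2.
\end{equation}
At the critical damping $a=1/2$,
$$
S(z)=\max_{s\ge0}\Big(s\Re z-|\Im z|\sqrt{4\sinh^2(s/2)-s^2}\,\Big).
$$
\end{prop}

\begin{proof}
Let $A_1=\partial_x+x/2$ and $A_2=\partial_v+v/2$. Then
$$
Q=A_2^*A_2+a(A_2^*A_1-A_1^*A_2)+\tfrac12.
$$
As in~\cite{AV},~\cite{BNV}, the standard Bargmann transform gives the normal form with
$$
\Phi(x)=\frac{|x|^2}2,\qquad M=\begin{pmatrix}0&a\\-a&1\end{pmatrix}.
$$
Proposition~\ref{pf} does not require $M$ to be in Jordan form. It shows that $s=f(b)$ is characterized by $\|e^{-tM}\|=1$, where $t=s+ib$.

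The matrix $N=M-\frac12$ has trace zero, and satisfies $N^2=\omega^2$ and $\|N\|^2_{\rm HS}=1-2\omega^2$. Thus $e^{-tN}=\cosh\omega t-\omega^{-1}(\sinh\omega t)N$. For both real and imaginary $\omega$, we obtain
$$
\|e^{-tN}\|^2_{\rm HS}=2+\frac{\sinh^2\omega s}{\omega^2}+4a^2\,\frac{\sin^2\omega b}{\omega^2}.
$$
Since $\det e^{-tN}=1$, the condition $\|e^{-tN}\|=e^{s/2}$ means that $s\ge0$ and $\|e^{-tN}\|_{\rm HS}^2=2\cosh s$. This is (\ref{curve}).

The left side of (\ref{curve}) has second derivative $2\cosh s-2\cosh2\omega s$, which is positive for $s>0$. It is therefore strictly increasing on $s\ge0$, and equals $a^2s^4/3+\mathcal O(s^6)$ near $0$. Hence $f(b)=(12^{1/4}+o(1))|b|^{1/2}$ as $b\to0$. We also have $f(b)\le C(1+|b|)$, so the maximizers in (\ref{defS}) tend to $0$ as $\arg z\to\pm\pi/2$. Maximizing $12^{1/4}|b|^{1/2}\Re z-|b||\Im z|$ gives (\ref{parabola}). The last formula follows from (\ref{curve}) with $\omega=0$.
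\end{proof}

\appendix
\section{A converse to the steepest descent estimate}

If two points can be joined inside $\{\Re\phi<c\}$, the integral of $e^{\lambda\phi}$ between them is $\mathcal O(e^{\lambda c})$. The following converse holds when sufficiently many moments are small. It needs no information about the critical points of $\phi$. The proof pairs the path of integration with a dual path carrying $e^{-\lambda\phi}$, an idea familiar from the twisted period relations of~\cite{CM}.

\begin{prop}\label{conv}
Let $\phi$ be an entire function, $t_1\in\C$, $c\in\R$ and $\kappa>0$. Assume that $\Re\phi(0)\le c$ and $\Re\phi(t_1)\le c$. Assume also that, along a sequence $\lambda\to+\infty$,
\begin{equation}\label{moments}
\Big|\int_0^{t_1}t^ke^{\lambda\phi(t)}dt\Big|\le e^{\lambda c}\quad\text{for all integers }0\le k\le\kappa\lambda.
\end{equation}
Then, for every $c'>c$, the points $0$ and $t_1$ lie in the same component of $\{\Re\phi<c'\}$.
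\end{prop}

\begin{proof}
Suppose not. Then $\phi$ is non-constant and $t_1\ne0$. After decreasing $c'$, we may assume that it is a regular value of $\Re\phi$. The boundary of the component containing $0$ is then a locally finite union of smooth curves on which $\Re\phi=c'$. By the maximum principle none of them is closed, so each tends to infinity in both directions.

Let $\sigma$ be a smooth simple arc from $0$ to $t_1$, transversal to these curves. It crosses the boundary an odd number of times. Hence it crosses one of the curves, say $\mathcal L$, an odd number of times.

Choose $\ell\ge2\max(1,|t_1|)$ so large that $\sigma\subset\{|t|<\ell\}$ and
$$
(|t_1|/\ell)^\kappa\exp\Big(\max_{[0,t_1]}\Re\phi\Big)\le e^c.
$$
If $g$ is holomorphic near $\{|t|\le\ell\}$, we claim that
\begin{equation}\label{ampl}
\Big|\int_\sigma g\,e^{\lambda\phi}dt\Big|\le Ce^{\lambda c}\max_{|t|\le\ell}|g|.
\end{equation}
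To see this, deform $\sigma$ to the segment $[0,t_1]$ and expand $g$ in its Taylor series. The $k$th coefficient is bounded by $\ell^{-k}\max|g|$. The terms with $k\le\kappa\lambda$ are controlled by (\ref{moments}), and the others by the choice of $\ell$.

For $\zeta\notin\sigma$, put
$$
G(\zeta)=e^{-\lambda\phi(\zeta)}\int_\sigma\frac{e^{\lambda\phi(t)}}{t-\zeta}\,dt.
$$
By Plemelj's formula, $G$ jumps by $\pm2\pi i$ across $\sigma$. An integration by parts gives
$$
G'(\zeta)=e^{-\lambda\phi(\zeta)}\left(\lambda\int_\sigma\frac{\phi'(t)-\phi'(\zeta)}{t-\zeta}\,e^{\lambda\phi(t)}dt-\Big[\frac{e^{\lambda\phi(t)}}{t-\zeta}\Big]_{t=0}^{t=t_1}\right).
$$
Let $\mathcal L_0$ be a compact subarc of $\mathcal L$ which contains all the crossings with $\sigma$ and has both endpoints in $\{|\zeta|>\ell+1\}$. The difference quotient of $\phi'$ is entire in $(t,\zeta)$, and $\mathcal L_0$ avoids $0$ and $t_1$. Thus (\ref{ampl}) gives $|G'|\le C\lambda e^{\lambda(c-c')}$ on $\mathcal L_0$. At the endpoints of $\mathcal L_0$, it gives $|G|\le Ce^{\lambda(c-c')}$.

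Consequently, the sum of the jumps of $G$ along $\mathcal L_0$ tends to zero with $1/\lambda$. This is impossible, since that sum is an odd multiple of $2\pi i$.
\end{proof}

\end{document}
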